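\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Smooth values of quadratic polynomials]{Smooth values of quadratic polynomials:\\
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} For every quadratic $f\in\Z[t]$ and every odd $k\ge 3$, we write down a
polynomial $g\in\Z[t]$ of degree $k$ such that no irreducible factor of $f(g(t))$ has degree
exceeding $2\phi(k)$. The polynomial $g$ is obtained from the formula for $\sin k\theta$ by
linear changes of variable. This gives a short proof, with no division into cases, of a
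theorem of Bober, Fretwell, Martin and Wooley, in a slightly stronger form.
\end{abstract}
\maketitle

\section{Introduction}
This note concerns values of polynomials that have only small prime factors. An integer is
$y$-\emph{smooth} if no prime larger than $y$ divides it. It is conjectured that, for every
non-constant $f\in\Z[t]$ and every $\eps>0$, the value $f(n)$ is $n^\eps$-smooth for
infinitely many positive integers $n$. One way to produce such values is to find a
substitution under which $f$ breaks into small pieces. In the terminology of Bober,
Fretwell, Martin and Wooley \cite{BFMW}, the polynomial $f$ \emph{admits polysmoothness}
$\eps$ if, for some non-constant $g\in\Z[t]$, all irreducible factors of $f(g(t))$ have
degree at most $\eps\deg f(g(t))$.

Their main result \cite[Theorem 1.1]{BFMW} concerns an arbitrary quadratic $f\in\Z[t]$. It
provides a constant $C>0$, and polynomials $g\in\Z[t]$ of arbitrarily large odd degree $k$,
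such that the irreducible factors of $f(g(t))$ have degree at most $Ck/\sqrt{\log\log k}$.
We prove this by means of a single formula for $g$, valid for all quadratics and all odd
$k\ge 3$. As usual, $\phi$ denotes Euler's function.

\begin{theorem}\label{thm:main}
Suppose that $f\in\Z[t]$ has degree $2$, and that $k\ge 3$ is odd. Then there exists
$g\in\Z[t]$ of degree $k$ such that $f(g(t))$ is a product of polynomials in $\Z[t]$, each of
degree at most $2\phi(k)$. There are arbitrarily large odd $k$ for which this bound is at
most $8k/\log\log k$. In particular, $f$ admits polysmoothness $\eps$ for every $\eps>0$.
\end{theorem}

The quadratic case of the conjecture, which is \cite[Corollary 1.2]{BFMW}, follows.

\begin{corollary}\label{cor:smooth}
Suppose that $f\in\Z[t]$ has degree $2$, and that $\eps>0$. Then $f(n)$ is $n^\eps$-smooth
for infinitely many positive integers $n$.
\end{corollary}

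Before \cite{BFMW}, this conclusion was known for special quadratics. These include the
polynomials $A(qt+s)^2\pm E$ with $E\in\{1,2,4\}$, treated by Schinzel
\cite[Theorem 14]{Sch}, and products of binomials, to which the method of Balog and Wooley
\cite{BW} applies. For arbitrary degree, the conjecture is recorded as open in recent work of
Matsusaka and Seki \cite[Question 6.4]{MS}.

The only earlier proof for general quadratics of which we are aware is that of \cite{BFMW},
and it consists of two separate arguments. When $f$ is reducible, a lemma of \cite{BW} is
used to share the small primes between the two linear factors, and this is the source of the
square root in the bound. When $f$ is irreducible, with leading coefficient $a$ and root
$\alpha$, a split prime and the finiteness of the class number of $\Q(\alpha)$ are used to
find $\beta\in\Q(\alpha)$ with $\beta^k=A\alpha+B$, where $A$ and $B$ are coprime integers.
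The substitution $(t^k-B)/A$ then yields factors of degree at most $2\phi(k)$. To convert it
into an integral substitution, one has to show that $B$ is a $k$-th power modulo $A$. This is
done for $k$ coprime to $2a\phi(a)$, by a norm calculation together with a separate argument
at the primes dividing $a$. Thus the bound $2\phi(k)$ already occurs in \cite{BFMW} for
irreducible $f$ and suitable $k$. Theorem \ref{thm:main} extends it to all quadratics and all
odd $k\ge 3$, which removes the square root and makes the constant absolute.

Our main point, however, is that no ideals, power residues or partitions of the primes are
needed. On completing the square, the task becomes that of finding $G\in\Z[y]$ for which
$G(y)^2-D$ has only factors of small degree, where $D$ is the discriminant of $f$. We also
ask that $G(y)\equiv y\pmod{2a}$, so that the change of variable can be undone over $\Z$. We
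take $G$ to be a rescaling of the Chebyshev polynomial $S$ defined by
$S(\sin\theta)=\sin k\theta$. Because $S$ is odd, it maps rational multiples of $\sqrt D$ to
rational multiples of $\sqrt D$, and denominators can be cleared just by dilating the
variable. Because $S$, unlike $x^k$, has a non-zero linear term, a dilation also delivers the
congruence.

The property of $S$ that we record in \S2 is a form of the classical fact that
$S(u)\pm S(v)$ splits over $\C$ into factors of degree at most two (see Davenport, Lewis and
Schinzel \cite{DLS} and Bilu \cite{Bilu} for factorisations of this type). Chebyshev
substitutions have been used by Cung and Hong \cite[\S3]{CH} to find smooth values of $f$
when $f$ is itself a Chebyshev polynomial. The device of making $\phi(k)/k$ small by taking
$k$ to be a product of small primes is the one used in \cite{BW} and \cite{BFMW}. What we add
is the rescaling in \S3, which fits $S$ to an arbitrary quadratic. The proof uses none of the
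results of the papers just cited.

\section{A trigonometric lemma}
Let $k=2m+1\ge 3$. By expanding the right-hand side of the identity
$$2i\sin k\theta=(\cos\theta+i\sin\theta)^k-(\cos\theta-i\sin\theta)^k,$$
we see that $\sin k\theta=S(\sin\theta)$ for all $\theta\in\C$, where
$$S(x)=xP(x^2)\quad\text{and}\quad P(x)=\sum_{j=0}^m\binom{k}{2j+1}(-x)^j(1-x)^{m-j}.$$
The polynomial $P$ has integer coefficients, and $P(0)=k$. Its degree is exactly $m$, since
the coefficient of $x^m$ in every summand has sign $(-1)^m$.

\begin{lemma}\label{lem:degree}
Suppose that $u,v\in\C$ satisfy $v^2\in\Q$ and $S(u)^2=S(v)^2$. Then $u$ has degree at most
$2\phi(k)$ over $\Q$.
\end{lemma}

\begin{proof}
Write $u=\sin\theta$ and $v=\sin\psi$ with $\theta,\psi\in\C$. Then
$\sin^2k\theta=\sin^2k\psi$, or equivalently $\cos 2k\theta=\cos 2k\psi$. Hence
$\theta=\pm\psi+\omega$, where $\omega$ is an integer multiple of $\pi/k$. The addition
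formula gives $u=\pm v\cos\omega+\cos\psi\sin\omega$, and so
$$(u\mp v\cos\omega)^2=(1-v^2)(1-\cos^2\omega).$$
Thus $u$ has degree at most $2$ over $\Q(v,\cos\omega)$, and this field has degree at most
$2$ over $\Q(\cos\omega)$. Finally, $\Q(\cos\omega)$ is a real, and therefore proper,
subfield of the cyclotomic field $\Q(e^{\pi i/k})$, which has degree $\phi(2k)=\phi(k)$. The
degree of $u$ is consequently at most $2\cdot 2\cdot\phi(k)/2$.
\end{proof}

\section{Smoothness of quadratic polynomials}
We now fit $S$ to the given quadratic. Congruences between polynomials are to be read
coefficient by coefficient.

\begin{proof}[The proof of Theorem \ref{thm:main}]
Write $f(t)=at^2+bt+c$ and $D=b^2-4ac$, so that $4af(t)=(2at+b)^2-D$. Put
$$M=2ak,\qquad R(x)=P(M^2x)/k,\qquad r=R(D).$$
Since $P(0)=k$ and $2ak$ divides $M^2$, we have $R\in\Z[x]$ and $R(x)\equiv 1\pmod{2a}$. In
particular $r$ is an odd integer, so $r\ne 0$. Define
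\begin{equation}\label{eq:g}
G(y)=yR(r^2y^2)\quad\text{and}\quad g(t)=\frac{G(2at+b)-b}{2a}.
\end{equation}
Then $G\in\Z[y]$ has degree $2m+1=k$, and $G(y)\equiv y\pmod{2a}$. It follows that $g$ has
integer coefficients and degree $k$.

Let $\sqrt D$ be a complex square root of $D$. The identity $S(Mx)=kMxR(x^2)$, applied with
$x=ry$ and with $x=\sqrt D$, gives
$$S(Mry)=kMr\,G(y)\quad\text{and}\quad S(M\sqrt D)=kMr\sqrt D.$$
As $4af(g(t))=G(2at+b)^2-D$, we obtain
\begin{equation}\label{eq:key}
4a(kMr)^2f(g(t))=S\bigl(Mr(2at+b)\bigr)^2-S\bigl(M\sqrt D\bigr)^2.
\end{equation}
If $\tau\in\C$ is a root of $f(g(t))$, then \eqref{eq:key} and Lemma \ref{lem:degree} show
that $Mr(2a\tau+b)$, and hence $\tau$, has degree at most $2\phi(k)$ over $\Q$. So every
irreducible factor of $f(g(t))$ in $\Q[t]$ has degree at most $2\phi(k)$, and by Gauss' lemma
the factors may be taken in $\Z[t]$.

For the remaining assertions, let $k$ be the product of the odd primes up to a large integer
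$X$. Then $k\le X^X$, so that $\log\log k\le 2\log X$, and therefore
$$\frac{2k}{\phi(k)}=\prod_{p\le X}\Bigl(1-\frac1p\Bigr)^{-1}\ge\sum_{n\le X}\frac1n
\ge\log X\ge\tfrac12\log\log k.$$
Thus $2\phi(k)\le 8k/\log\log k$. Since $k\to\infty$ as $X\to\infty$, the theorem follows.
\end{proof}

\begin{proof}[The proof of Corollary \ref{cor:smooth}]
By Theorem \ref{thm:main}, we may fix an odd $k$ with $2\phi(k)<\eps k$, a polynomial
$g\in\Z[t]$ of degree $k$, and a factorisation $f(g(t))=h_1(t)\cdots h_s(t)$ in $\Z[t]$ with
$\deg h_i\le 2\phi(k)$. Let the integer $l$ tend to $+\infty$ or to $-\infty$, according to
the sign of the leading coefficient of $g$. Since $k$ is odd, the integer $n=g(l)$ is
eventually positive, with $n\gg|l|^k$. Also $0<|h_i(l)|\ll|l|^{2\phi(k)}$ for each $i$ once
$|l|$ is large. Every prime factor of $f(n)$ divides some $h_i(l)$, and so is at most
$n^\eps$ when $|l|$ is large enough.
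\end{proof}

The first case of the construction is easily checked by hand. When $k=3$ we have
$P(x)=3-4x$. With $\lambda=48a^2$ and $r=1-\lambda D$, formula \eqref{eq:g} becomes
$$g(t)=t-24ar^2(2at+b)^3,$$
and on writing $x=r(2at+b)$ we find that
\begin{align*}
4ar^2f(g(t))&=x^2(1-\lambda x^2)^2-D(1-\lambda D)^2\\
&=(x^2-D)\bigl(\lambda^2x^4-\lambda(r+1)x^2+r^2\bigr).
\end{align*}

Nothing in the argument depends on whether $D$ is zero, a square or a non-square. It does
depend on the two roots of $f$ being symmetrically placed about a rational number, since this
is what allows one rational scaling factor $r$ to serve for both. The roots of a general
cubic have no such symmetry, and we make no claim about higher degrees.

\begin{thebibliography}{9}

\bibitem{BW}
A. Balog and T. D. Wooley, \emph{On strings of consecutive integers with no large prime
factors}, J. Austral. Math. Soc. Ser. A \textbf{64} (1998), no. 2, 266--276.

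\bibitem{Bilu}
Yu. F. Bilu, \emph{Quadratic factors of $f(x)-g(y)$}, Acta Arith. \textbf{90} (1999),
341--355.

\bibitem{BFMW}
J. W. Bober, D. Fretwell, G. Martin and T. D. Wooley, \emph{Smooth values of polynomials},
J. Aust. Math. Soc. \textbf{108} (2020), no. 2, 245--261. Our references are to the version
arXiv:1710.01970.

\bibitem{CH}
T. N. Cung and S. D. Hong, \emph{On the largest prime divisor of polynomial and related
problem}, preprint (2025), arXiv:2503.07793.

\bibitem{DLS}
H. Davenport, D. J. Lewis and A. Schinzel, \emph{Equations of the form $f(x)=g(y)$},
Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 304--312.

\bibitem{MS}
T. Matsusaka and S. Seki, \emph{Some results on naive transcendence in the ring of integers
modulo infinitely large primes}, preprint (2026), arXiv:2604.25566.

\bibitem{Sch}
A. Schinzel, \emph{On two theorems of Gelfond and some of their applications}, Acta Arith.
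\textbf{13} (1967), 177--236.

\end{thebibliography}

\end{document}
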